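\documentclass{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}{Hypothesis}

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}

\title[Stationary and quasi-stationary densities]{A short proof of the BV estimates for stationary and quasi-stationary densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tenaglia's theorem comparing, in the BV norm, the stationary and quasi-stationary densities of an expanding map that is modified on a small ball and perturbed by additive noise. The proof rests on one elementary inequality for the killed transfer operator and uses no spectral perturbation theory. It also gives slightly better bounds.
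\end{abstract}

\maketitle

\section{Introduction and motivation}

An expanding map can be given a periodic sink by changing it on a tiny interval, and this sink may attract almost every orbit. Additive noise can undo the change: when the kicks are strong enough to eject orbits from the trap, the expanding part of the map governs the statistics again. Lian and Stenlund \cite{LS} and Blumenthal and Yang \cite{BlY} proved quantitative forms of this noise-induced chaos for multimodal circle maps. Bassols-Cornudella and Lamb \cite{BL} proposed to explain the phenomenon through the dynamics conditioned to stay in the expanding region.

Tenaglia \cite{T} established such a link in the following model. A piecewise expanding map $f$, with $\lambda=\inf|f'|>1$, is modified on a ball $H=B_\delta(x_0)$ and perturbed by uniform noise of amplitude $\sigma$. Let $\rho$ be the stationary density of the resulting chain, and let $q$ be the quasi-stationary density of the chain killed in $H$. The main result of that paper, \cite[Theorem 2.2]{T}, has two parts.
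\begin{itemize}
\item When $x_0$ is a fixed point and $\delta/\sigma$ is small, $\|\rho-q\|_{BV}=O(\delta+\delta/\sigma)$.
\item Otherwise, let $k$ be the gap time between visits to $H$. When $\delta/(\sigma\lambda^k)$ is small, $\rho$ is proportional to $u+R$, where $R$ has mass $O(\delta k)$ and $\|u-q\|_{BV}=O(\delta k+\delta/(\sigma\lambda^k))$.
\end{itemize}
We reprove this theorem in full, and remove the factor $k$ from the last estimate.

The difficulty is that the second part allows $\sigma\ll\delta$, and then cutting out $H$ is not a small perturbation in $BV$. The proof in \cite{T} controls $q$ with a uniform Lasota--Yorke inequality for random maps \cite{V} and the perturbation theorems of Keller and Liverani \cite{KL1,KL2}. It constructs $u$ as the unique fixed point of an induced operator. It then proves a Lasota--Yorke inequality for that operator, and bounds its resolvent with a stability theorem for uniform families \cite{G}.

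Two observations replace these steps. Let $\cK$ be the transfer operator of the killed chain. The first is the a priori inequality
\begin{equation}\label{eq:intro}
\|\phi\|_{BV}\le A\Bigl(\|\phi-\cK\phi\|_{BV}+\Bigl|\int\phi\Bigr|\Bigr),
\end{equation}
with $A$ independent of $\sigma$ and $\delta$. We prove it directly, by bounding the variation by the supremum, the supremum by the $L^1$ norm, and the $L^1$ norm by the mean. It gives the required bounds on $q$, and shows that every density almost fixed by $\cK$ is close to $q$. The second observation is that $u$ is explicit: it is $\cK^{k-1}\rho$, normalized. A telescoping sum shows that this density is almost fixed by $\cK$. Beyond the basic calculus of $BV$ functions we quote only the Krein--Rutman theorem, and only for the existence of $q$.

Several ingredients come from earlier work. From \cite{T} we take the splitting of $\rho$ along excursions from $H$, the passage through the supremum norm to handle the edges of the hole, and the idea of Lemma~\ref{lem:excursion} that mass leaving $H$ is first smoothed and then stretched. That paper in turn draws on \cite{BlY}. The one-step variation estimate goes back to Lasota and Yorke \cite{LY}, and the exclusion of periodic turning points to control noisy iterates is found in Baladi and Young \cite{BaY}. Combining a strong-norm estimate with an $L^1$ telescoping sum is the mechanism of \cite{K,KL1}, and \eqref{eq:intro} can be seen as an elementary substitute for the resolvent bounds of \cite{KL1}. For other settings, see \cite{LM} on deterministic maps with holes, \cite{TT} on products of Markov chains, and \cite{BP}, where a quasi-stationary law is compared with the stationary law of a process restarted after killing.

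Section~\ref{sec:statement} states the main theorem, and Section~\ref{sec:application} records a consequence for the Lyapunov exponent. The main theorem is proved in Sections~\ref{sec:prelim} and~\ref{sec:proof}, and the consequence in Section~\ref{sec:proof2}.

\section{Statement of the results}\label{sec:statement}
\subsection{Hypotheses and main result}

The setting and the four hypotheses are those of \cite{T}. The phase space $X$ is $\mathbb S^1=\mathbb R/\mathbb Z$ or $[0,1]$. Functions that agree almost everywhere are identified, and variation means essential variation. For an interval $I\subset X$ we put $\|\phi\|_{BV(I)}=\|\phi\|_{L^1(I)}+\Var_I\phi$.

We fix a continuous map $f\colon X\to X$ which is $C^2$ on each of finitely many closed intervals covering $X$, with $\lambda:=\inf|f'|>1$. Its transfer operator is
\[
\cL\phi(x)=\sum_{f(y)=x}\frac{\phi(y)}{|f'(y)|}.
\]
A turning point is a point where $f$ changes its direction of monotonicity.

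\begin{hypothesis}\label{H1}
No turning point of $f$ is periodic. There are $C_0>0$ and $\gamma\in(0,1)$ such that $\|\cL^n\phi\|_{BV(X)}\le C_0\gamma^n\|\phi\|_{BV(X)}$ whenever $n\ge0$, $\phi\in BV(X)$ and $\int\phi=0$.
\end{hypothesis}

Throughout, $C$ denotes constants that depend only on $f$, and ``small'' means below a positive threshold that depends only on $f$.

Let $H=B_\delta(x_0)$ be an open ball, and let $f_\delta\colon X\to X$ be a continuous map equal to $f$ outside $H$. In \cite{T} the map $f_\delta$ is also piecewise $C^1$ with $f_\delta'\neq0$ almost everywhere, but the main theorem does not need this.

\begin{hypothesis}\label{H2}
There is a nonempty interval $J=J_{\sigma,\delta}\subset X$, possibly the whole circle, which contains both $f(J)+[-\sigma,\sigma]$ and $f_\delta(J)+[-\sigma,\sigma]$.
\end{hypothesis}

If $\phi\in BV(X)$ is a probability density, then $\cL^n\phi$ converges in $BV(X)$ to an invariant density $\rho_0$ that does not depend on $\phi$. To see this, apply Hypothesis~\ref{H1} to $\cL\phi-\phi$ and to the difference of two densities. The choice $\phi=\one_J/|J|$ shows that $\rho_0$ vanishes outside $J$.

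Let $\mathbb P$ be the law on $\Omega=[-\sigma,\sigma]^{\mathbb N}$ of a sequence of independent uniform variables. The random iterates
\[
f^n_{\omega,\delta}=(f_\delta+\omega_{n-1})\circ\dots\circ(f_\delta+\omega_0)
\]
define a Markov chain on $J$. We write $f^n_\omega$ for the same composition with $f$ in place of $f_\delta$.

\begin{hypothesis}\label{H3}
The chain has exactly one ergodic stationary probability measure $\mu$ on $J$.
\end{hypothesis}

Only the stationarity of $\mu$ will be used. Let $\kappa=\frac1{2\sigma}\one_{[-\sigma,\sigma]}$. The transfer operators of the chain and of the chain killed in $H$ act on $L^1(J)$ by
\[
\cP\phi(x)=\int_J\kappa\bigl(x-f_\delta(y)\bigr)\phi(y)\,dy,
\qquad
\cK\phi=\cP(\one_{X\setminus H}\phi)=\kappa*\cL(\one_{X\setminus H}\phi).
\]
They are called $\cL_{\sigma,\delta}$ and $\mathcal R_{\sigma,\delta}$ in \cite{T}. Both are positive, and $\cP$ preserves integrals. By stationarity, $\mu$ has the density $\rho(x)=\int\kappa(x-f_\delta(y))\,d\mu(y)$. This is an average of translates of $\kappa$, so $\rho\in BV(J)$, and $\cP\rho=\rho$.

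The quasi-stationary density $q$ is the leading eigenfunction of $\cK$. The facts we need about it are part of \cite[Proposition 2.1]{T}, and we prove them independently in Section~\ref{sec:prelim}.

\begin{proposition}\label{prop:q}
Assume Hypotheses~\ref{H1} and~\ref{H2}, and let $\sigma,\delta$ be small. The spectral radius $r$ of $\cK$ on $BV(J)$ satisfies $0\le1-r\le C\delta$. There is exactly one $q\in BV(J)$ with $\cK q=rq$ and $\int q=1$. It is nonnegative, and $\|q\|_{BV(J)}\le C$.
\end{proposition}

Let $\tau\in[1,\infty]$ be the least $n\geq1$ such that $\mathbb P\{f^n_{\omega,\delta}(y)\in H\}>0$ for some $y\in H$. The gap time is
\[
k=k_{\sigma,\delta}:=\min\bigl\{\tau,\lfloor|\log\delta|\rfloor\bigr\}.
\]

\begin{hypothesis}\label{H4}
For $\omega\in\Omega$ and $j\le k$, the map $f$ is differentiable at every point of $f^j_{\omega,\delta}(H)\setminus H$.
\end{hypothesis}

\begin{theorem}\label{thm:main}
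Assume Hypotheses~\ref{H1}--\ref{H4}, and let $\sigma,\delta$ be small.
\begin{enumerate}
\item If $\delta/\sigma$ is small, then
\[
\|\rho-q\|_{BV(J)}\le C\Bigl(\delta+\frac\delta\sigma\Bigr).
\]
\item If $\delta/(\sigma\lambda^k)$ is small, then
\begin{equation}\label{eq:decomp}
\rho=\frac{u+R}{1+\|R\|_{L^1(J)}},
\end{equation}
where $u$ is a probability density, $R\ge0$ vanishes outside $J\setminus H$, and
\begin{gather}
\|R\|_{L^1(J)}\le C\delta k,
\qquad
\|R\|_{BV(J)}\le C\Bigl(\delta k+\frac\delta\sigma\Bigr),\label{eq:R}\\
\|u-q\|_{BV(J)}\le C\Bigl(\delta+\frac{\delta}{\sigma\lambda^k}\Bigr).\label{eq:u}
\end{gather}
\end{enumerate}
\end{theorem}

Both items hold whether or not $x_0$ is a fixed point. Since $\delta\le\delta k$ and $\delta k+\delta/\sigma\le2\delta k/\sigma$, Theorem~\ref{thm:main} contains \cite[Theorem 2.2]{T}.

\section{Applications: transition to chaos}\label{sec:application}

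When $f_\delta$ is piecewise $C^1$, the Lyapunov exponents of the chain and of $f$ are
\[
\xi_{\sigma,\delta}=\int\log|f_\delta'|\,\rho\,dx,
\qquad
\xi_0=\int\log|f'|\,\rho_0\,dx\ge\log\lambda>0.
\]
The next statement shows that $\xi_{\sigma,\delta}$ is positive for small parameters, even if $x_0$ is a superattracting periodic point of $f_\delta$.

\begin{theorem}\label{thm:lyap}
In the situation of item 2 of Theorem~\ref{thm:main}, suppose that $f_\delta$ is piecewise $C^1$ and that $|f_\delta'(x)|\ge c|x-x_0|^l$ almost everywhere on $H$, where $c,l>0$. Then
\[
\xi_{\sigma,\delta}\ge\xi_0-C'(\sigma+\delta)\,|\log(\sigma+\delta)|,
\]
where $C'$ depends only on $f$, $c$ and $l$.
\end{theorem}

Bounds of this type appear in \cite[Theorem 3.2]{T} for a class of circle maps with a sink of period $p$. For fixed $p$, the error there has an additional term of order $\delta/(\sigma\lambda^p)$. That theorem also checks the hypotheses for its class of maps, a question we do not revisit.

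\section{Preliminaries on the killed operator}\label{sec:prelim}

This section uses only Hypotheses~\ref{H1} and~\ref{H2}. Put $Y=\mathbb S^1$ if $X=\mathbb S^1$, and $Y=\mathbb R$ if $X=[0,1]$. We extend functions by zero to $Y$, write $\Var$ for the variation on $Y$, and set
\[
\|\phi\|=\|\phi\|_1+\Var\phi .
\]
This norm is finite on $BV(J)$ and dominates the norms of $BV(J)$, $BV(X)$ and $L^\infty$. It is therefore enough to prove our estimates for $\|\cdot\|$. Since $|H|\le2\delta$ and $\Var\kappa=1/\sigma$,
\begin{equation}\label{eq:smooth}
\|\one_H\phi\|_1\le2\delta\|\phi\|,
\qquad
\Var(\cP\phi)\le\frac{\|\phi\|_1}{\sigma}.
\end{equation}
We use the standard bounds $\Var(\kappa*\phi)\le\Var\phi$ and $\|\kappa*\phi-\phi\|_1\le\sigma\Var\phi$, and the product rule
\begin{equation}\label{eq:product}
\Var(a\phi)\le\|a\|_\infty\Var\phi+\|\phi\|_\infty\Var a .
\end{equation}
For Lipschitz $a$, the last term can be replaced by $\|a'\phi\|_1$. We also have
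\begin{equation}\label{eq:transfer}
\Var(\cL\phi)\le\Var(\phi/f').
\end{equation}
Indeed, $\Var\psi$ is the supremum of $\int\psi\chi'$ over Lipschitz functions $\chi$ with $|\chi|\le1$. Now $\int(\cL\phi)\chi'=\int(\phi/f')(\chi\circ f)'$, and $\chi\circ f$ extends to another such function on $Y$ because $f$ is Lipschitz.

The assumption on turning points enters only in the following lemma.

\begin{lemma}\label{lem:count}
Let $m$ be the number of turning points of $f$. For each $n\ge1$ there is $N=N(f,n)$ such that, for $\sigma\le1/N$ and $\phi\in BV(J)$,
\[
\|\cK^n\phi\|_\infty\le2^m\lambda^{-n}\bigl(\Var\phi+N\|\phi\|_1\bigr).
\]
\end{lemma}

\begin{proof}
Let $\Lambda=\sup|f'|$. As no turning point is periodic, we can choose an integer $N$ such that $b:=(n+1)\Lambda^n/N$ is less than $1$ and less than $d(c,f^p(c))$ for every turning point $c$ and $1\le p\le n$.

Fix $\omega$ and an interval $I\subset J$ of length at most $1/N$. The interval $I_j=f^j_\omega(I)$ has length at most $\Lambda^j/N$. Suppose that a turning point $c$ lies in both $I_i$ and $I_j$, where $0\le i<j<n$. Following the noisy orbit of $c$ from time $i$ to time $j$ gives a point of $I_j$ within $n\Lambda^n\sigma$ of $f^{j-i}(c)$. Then $d(c,f^{j-i}(c))\le b$, a contradiction. So if $t_j$ is the number of turning points in $I_j$, we have $t_0+\dots+t_{n-1}\le m$. On $I_j$ the map $f$ has at most $t_j+1\le2^{t_j}$ monotone branches, and none of them wraps around the circle, since $b<1$. Hence $f^n_\omega$ is at most $2^m$-to-one on $I$.

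Cut $X$ into $N$ open intervals $Z$ of length $1/N$. If $J$ is a proper arc of the circle, put one cut at an end of $J$, so that each $Z\cap J$ is an interval. For almost every $x$,
\[
\sum_{y\in J,\ f^n_\omega(y)=x}\frac{|\phi(y)|}{|(f^n_\omega)'(y)|}
\le2^m\lambda^{-n}\sum_Z\|\phi\|_{L^\infty(Z)}
\le2^m\lambda^{-n}\bigl(\Var\phi+N\|\phi\|_1\bigr).
\]
Killing only removes mass, so $|\cK^n\phi(x)|$ is at most the average over $\omega$ of the left-hand side.
\end{proof}

\begin{proposition}\label{prop:key}
There is $A\ge1$, depending only on $f$, such that for small $\sigma,\delta$ and all $\phi\in BV(J)$,
\begin{equation}\label{eq:key}
\|\phi\|\le A\Bigl(\|\phi-\cK\phi\|+\Bigl|\int\phi\Bigr|\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Write $e=\phi-\cK\phi$.

\emph{From the variation to the supremum.} The function $a=\one_{X\setminus H}/f'$ satisfies $|a|\le\lambda^{-1}$ and $\Var a\le C$. By \eqref{eq:transfer} and \eqref{eq:product},
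\[
\Var(\cK\phi)\le\Var(a\phi)\le\lambda^{-1}\Var\phi+C\|\phi\|_\infty .
\]
In particular, $\cK$ has norm at most $C$ with respect to $\|\cdot\|$. Since $\Var\phi\le\Var(\cK\phi)+\|e\|$, $\lambda>1$ and $\|\phi\|_1\le\|\phi\|_\infty$, there is $C_1=C_1(f)$ such that
\begin{equation}\label{eq:step1}
\|\phi\|\le C_1\bigl(\|\phi\|_\infty+\|e\|\bigr).
\end{equation}

\emph{From the supremum to the $L^1$ norm.} Fix $n$ with $C_12^m\lambda^{-n}\le\frac12$. We have $\phi=\cK^n\phi+\sum_{j=0}^{n-1}\cK^je$, so for small $\sigma$ Lemma~\ref{lem:count} gives
\[
C_1\|\phi\|_\infty\le\tfrac12\|\phi\|+C\|\phi\|_1+C\|e\|.
\]
Inserting this in \eqref{eq:step1}, we find $C_2=C_2(f)$ such that
\begin{equation}\label{eq:step2}
\|\phi\|\le C_2\bigl(\|\phi\|_1+\|e\|\bigr).
\end{equation}

\emph{From the $L^1$ norm to the mean.} Since $\cK\phi=\kappa*\cL\phi-\kappa*\cL(\one_H\phi)$,
\begin{equation}\label{eq:weak}
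\|\cK\phi-\cL\phi\|_1\le\sigma\Var(\cL\phi)+\|\one_H\phi\|_1\le C(\sigma+\delta)\|\phi\|.
\end{equation}
Hypothesis~\ref{H1}, applied to $\phi-(\int\phi)\one_X$, gives $\|\cL^\ell\phi\|_1\le|\int\phi|+2C_0\gamma^\ell\|\phi\|$ for all $\ell\ge1$. As $\cL$ does not increase the $L^1$ norm,
\[
\|\phi\|_1\le\|\cL^\ell\phi\|_1+\ell\|\phi-\cL\phi\|_1
\le\Bigl|\int\phi\Bigr|+\ell\|e\|+C\bigl(\gamma^\ell+\ell(\sigma+\delta)\bigr)\|\phi\|.
\]
Fix $\ell$ large and then take $\sigma,\delta$ small, so that the coefficient of $\|\phi\|$ is at most $1/(2C_2)$. Inserting this in \eqref{eq:step2} proves \eqref{eq:key}.
\end{proof}

We use the Krein--Rutman theorem \cite{KR} in the following form. Let $E$ be a real Banach space, and let $E_+$ be a closed convex cone with $E_+\cap(-E_+)=\{0\}$ and $E=E_+-E_+$. If a compact operator preserves $E_+$ and has spectral radius $r>0$, then it has an eigenvector in $E_+$ with eigenvalue $r$.

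\begin{proof}[Proof of Proposition~\ref{prop:q}]
Let $s=1-\frac1{2A}$. For $t\in[s,1]$ the term $A(1-t)\|\phi\|$ can be absorbed in the left-hand side of \eqref{eq:key}, so
\begin{equation}\label{eq:keyt}
\|\phi\|\le2A\Bigl(\|t\phi-\cK\phi\|+\Bigl|\int\phi\Bigr|\Bigr).
\end{equation}
Suppose that $r<s$. Then $w=\sum_{n\ge0}s^{-n-1}\cK^n\rho_0$ is a nonnegative element of $BV(J)$ with $sw-\cK w=\rho_0$. Integrating this equation and then using \eqref{eq:smooth} and \eqref{eq:keyt}, we get
\[
1+\frac1{2A}\int w=\int_Hw\le4A\delta\Bigl(\|\rho_0\|+\int w\Bigr).
\]
This is false for small $\delta$. Hence $r\ge s$.

By \eqref{eq:smooth}, $\cK$ is bounded from $L^1(J)$ to $BV(J)$, so it is compact on $BV(J)$ by Helly's theorem. The Krein--Rutman theorem gives a probability density $q\in BV(J)$ with $\cK q=rq$. Integrating, $1-r=\int_Hq\ge0$, so \eqref{eq:keyt} applies with $t=r$. It shows that two eigenfunctions for $r$ with the same integral coincide, and that
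\begin{equation}\label{eq:q}
\|q\|\le2A,\qquad1-r=\int_Hq\le4A\delta .
\end{equation}
This proves the proposition.
\end{proof}

Both items of the theorem will follow from the next corollary.

\begin{corollary}\label{cor:stable}
Let $\sigma,\delta$ be small. Suppose that $u\in BV(J)$ satisfies $\int u=1$ and $\|u-\cK u\|\le\varepsilon\|u\|$, where $\varepsilon\le\frac1{2A}$. Then $\|u\|\le2A$ and $\|u-q\|\le C(\varepsilon+\delta)$.
\end{corollary}

\begin{proof}
By \eqref{eq:key}, $\|u\|\le\frac12\|u\|+A$, which is the first claim. Since $\int(u-q)=0$, \eqref{eq:key} and \eqref{eq:q} give
\[
\|u-q\|\le A\bigl(\|u-\cK u\|+(1-r)\|q\|\bigr)\le2A^2\varepsilon+8A^3\delta.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Proof of item 1}
Stationarity says that
\begin{equation}\label{eq:stat}
\rho-\cK\rho=\cP(\one_H\rho).
\end{equation}
By \eqref{eq:smooth}, the right-hand side has norm at most $2(\delta+\delta/\sigma)\|\rho\|$. Apply Corollary~\ref{cor:stable} with $u=\rho$.\qed

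\subsection{Proof of item 2}
The idea is to apply $\cK^{k-1}$ to \eqref{eq:stat}, so that the expansion flattens the right-hand side.

\begin{lemma}\label{lem:excursion}
Let $\phi\in BV(J)$ and $\psi_j=\cP^j(\one_H\phi)$. Then $\psi_j$ vanishes on $H$ for $1\le j<k$, and
\[
\|\psi_j\|\le C\Bigl(\delta+\frac{\delta}{\sigma\lambda^j}\Bigr)\|\phi\|
\qquad\text{for }1\le j\le k.
\]
\end{lemma}

\begin{proof}
Put $M=2\delta\|\phi\|$. By \eqref{eq:smooth}, $\|\psi_j\|_1\le M$ for all $j$, and $\Var\psi_1\le M/\sigma$.

Let $1\le j<k$. Let $E_j$ be the set of points $f^j_{\omega,\delta}(y)$ with $\omega\in\Omega$ and $y\in H$, where we take $y\in H\cap J$ if $X=[0,1]$. By continuity $E_j$ is an interval, and $\psi_j$ vanishes outside it. For each such $y$ the event $\{f^j_{\omega,\delta}(y)\in H\}$ is open and has probability zero, so it is empty. Thus $E_j$ misses $H$. This proves the first claim and shows that $\psi_{j+1}=\kappa*\cL\psi_j$.

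By Hypothesis~\ref{H4}, $f$ is differentiable on $E_j$. So $1/f'$ is continuous and piecewise $C^1$ there, with derivative bounded by $D=\lambda^{-2}\sup|f''|$. Extend it from $E_j$ to a Lipschitz function $a$ on $Y$ with $|a|\le\lambda^{-1}$. By \eqref{eq:transfer} and the Lipschitz form of \eqref{eq:product},
\[
\Var\psi_{j+1}\le\Var(a\psi_j)\le\lambda^{-1}\Var\psi_j+\|a'\psi_j\|_1\le\lambda^{-1}\Var\psi_j+DM.
\]
By induction, $\Var\psi_j\le\lambda^{1-j}M/\sigma+DM/(1-\lambda^{-1})$ for $1\le j\le k$.
\end{proof}

The operators $\cK$ and $\cP$ agree on functions that vanish on $H$. Applying $\cK$ repeatedly to \eqref{eq:stat} and using the first claim of the lemma, we therefore obtain
\[
\cK^{j-1}\rho-\cK^j\rho=\cP^j(\one_H\rho),\qquad1\le j\le k.
\]
Put $v=\cK^{k-1}\rho\ge0$. The sum of the first $k-1$ identities, and the last identity, read
\[
\rho=v+\sum_{j=1}^{k-1}\cP^j(\one_H\rho),
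\qquad
v-\cK v=\cP^k(\one_H\rho).
\]
The sum over $j$ vanishes on $H$, so $\one_H\rho=\one_Hv$. In particular $v\ne0$, since otherwise $\rho=0$. Define
\[
u=\frac{v}{\int v},\qquad R=\sum_{j=1}^{k-1}\cP^j(\one_Hu).
\]
Then $R\ge0$ vanishes outside $J\setminus H$, and $\rho$ is a multiple of $u+R$. Comparing integrals gives \eqref{eq:decomp}. Moreover,
\begin{equation}\label{eq:defect}
u-\cK u=\cP^k(\one_Hu).
\end{equation}
By Lemma~\ref{lem:excursion}, the right-hand side has norm at most $C(\delta+\delta/(\sigma\lambda^k))\|u\|$. Corollary~\ref{cor:stable} now gives \eqref{eq:u} and $\|u\|\le2A$. Finally, by \eqref{eq:smooth} and the lemma,
\[
\|R\|_1=(k-1)\int_Hu\le4A\delta k,
\qquad
\|R\|\le C\sum_{j=1}^{k-1}\Bigl(\delta+\frac{\delta}{\sigma\lambda^j}\Bigr)\le C\Bigl(\delta k+\frac\delta\sigma\Bigr).
\]
This is \eqref{eq:R}, and the theorem is proved.\qed

\medskip
Equation \eqref{eq:defect} says that $u$ is fixed by the induced operator $\phi\mapsto\cK\phi+\cP^k(\one_H\phi)$ of \cite{T}. So $u$ and $R$ are the same functions as in that paper.

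\section{Proof of Theorem \ref{thm:lyap}}\label{sec:proof2}

Put $\eta=\sigma+\delta$, and recall that $\|u\|\le2A$. By \eqref{eq:defect}, $\|u-\cK u\|_1\le4A\delta$, so \eqref{eq:weak} gives $\|u-\cL u\|_1\le C\eta$. By Hypothesis~\ref{H1}, for every $n$,
\[
\|u-\rho_0\|_1\le n\|u-\cL u\|_1+\|\cL^n(u-\rho_0)\|_1\le C(n\eta+\gamma^n).
\]
Also $\|\rho-u\|_1\le2\|R\|_1\le C\delta|\log\delta|$, because $k\le|\log\delta|$. Taking $n=\lceil\log\eta/\log\gamma\rceil$, we get $\|\rho-\rho_0\|_1\le C\eta|\log\eta|$. On $H$ we have $\rho\le u\le2A$, by \eqref{eq:decomp}. Since $\log|f'|$ is bounded,
\[
\xi_{\sigma,\delta}\ge\xi_0-C\|\rho-\rho_0\|_1-C\delta-2A\int_{-\delta}^{\delta}\bigl|\log(c|t|^l)\bigr|\,dt
\ge\xi_0-C'\eta|\log\eta|,
\]
as claimed.\qed

\begin{thebibliography}{99}

\bibitem{BaY} V. Baladi and L.-S. Young, \emph{On the spectra of randomly perturbed expanding maps}, Comm. Math. Phys. \textbf{156} (1993), 355--385.

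\bibitem{BP} A. D. Barbour and P. K. Pollett, \emph{Total variation approximation for quasi-equilibrium distributions}, arXiv:1004.2252.

\bibitem{BL} B. Bassols-Cornudella and J. S. W. Lamb, \emph{Noise-induced chaos: a conditioned random dynamics perspective}, Chaos \textbf{33} (2023).

\bibitem{BlY} A. Blumenthal and Y. Yang, \emph{Positive Lyapunov exponent for random perturbations of predominantly expanding multimodal circle maps}, arXiv:1805.09219.

\bibitem{G} S. Galatolo, \emph{Statistical properties of dynamics. Introduction to the functional analytic approach}, arXiv:1510.02615.

\bibitem{K} G. Keller, \emph{Stochastic stability in some chaotic dynamical systems}, Monatsh. Math. \textbf{94} (1982), 313--333.

\bibitem{KL1} G. Keller and C. Liverani, \emph{Stability of the spectrum for transfer operators}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{28} (1999), 141--152.

\bibitem{KL2} G. Keller and C. Liverani, \emph{Rare events, escape rates and quasistationarity: some exact formulae}, J. Stat. Phys. \textbf{135} (2009), 519--534.

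\bibitem{KR} M. G. Krein and M. A. Rutman, \emph{Linear operators leaving invariant a cone in a Banach space}, Uspekhi Mat. Nauk \textbf{3} (1948), no.~1, 3--95.

\bibitem{LY} A. Lasota and J. A. Yorke, \emph{On the existence of invariant measures for piecewise monotonic transformations}, Trans. Amer. Math. Soc. \textbf{186} (1973), 481--488.

\bibitem{LS} Z. Lian and M. Stenlund, \emph{Positive Lyapunov exponent by a random perturbation}, arXiv:1012.4303.

\bibitem{LM} C. Liverani and V. Maume-Deschamps, \emph{Lasota--Yorke maps with holes: conditionally invariant probability measures and invariant probability measures on the survivor set}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{39} (2003), 385--412.

\bibitem{TT} M. Tanzi and G. Tenaglia, \emph{Stability of quasi-stationary measures in high-dimensional products of mixing Markov chains}, arXiv:2609.10178.

\bibitem{T} G. Tenaglia, \emph{BV estimates for stationary and quasi-stationary densities as a means to establishing noise-induced chaos}, arXiv:2408.03688.

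\bibitem{V} M. Viana, \emph{Stochastic dynamics of deterministic systems}, IMPA, Rio de Janeiro, 1997.

\end{thebibliography}

\end{document}
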